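# Arc spaces and boundary minimal $W$-algebras in low Li degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** The boundary minimal $W$-algebras of $\mathfrak{sl}_n$ are conjectured to be classically free. The conjectured isomorphism between the arc algebra of the $C_2$-algebra and the associated graded vertex algebra is established here in Li degree at most three, for every rank and every boundary level. The dimensions of all Schur functors of the module of differentials of the $C_2$-algebra are determined along the way. The proof compares the arc algebra with the direct sum of all simple modules. The conjecture is not settled in higher degree.

**Contents**

1. Introduction
2. The $C_2$-algebra and the simple modules
3. Tensor powers of the module of differentials
4. The arc algebra in degree at most three
5. From modules to the Li filtration

## 1 Introduction

Every vertex algebra $V$ carries a canonical decreasing filtration, introduced by Li [Li]. The associated graded $\operatorname{gr}V$ is a differential algebra generated by its degree zero part, Zhu's $C_2$-algebra $R_V$. Hence there is a graded surjection
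$$
\pi: J_\infty R_V\longrightarrow \operatorname{gr}V \tag{1.1}
$$
from the arc algebra of $R_V$. The grading counts derivatives and will be called the Li degree. Following van Ekeren and Heluani [EH], $V$ is called classically free if $\pi$ is an isomorphism.

Among the Virasoro minimal models this property singles out the boundary series [EH], and the kernel of $\pi$ for the Ising model was computed in [AEH]. Classical freeness is also known for families of orthosymplectic affine algebras [CLS], for $L_1(\mathfrak{sl}_n)$ [Kan], and for $\mathfrak{sl}_2$ at boundary admissible levels [AD1]. On the other hand, Song and Zeng [SZ] showed that it fails for nontrivial holomorphic vertex operator algebras. Arakawa and Dai [AD2] showed that it fails for the boundary affine algebras $L_{-3n/4}(\mathfrak{sl}_n)$ with $n\ge3$ odd.

The present paper is concerned with the principal $W$-algebras of type $A$ at boundary level. In more detail, let $m,n\ge2$ be coprime integers, let $u=m+n$, and let
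$$
V=\mathcal W_k(\mathfrak{sl}_n),\qquad k=-n+\frac nu, \tag{1.2}
$$
be the simple principal $W$-algebra. This is the vertex algebra of the $(A_{n-1},A_{m-1})$ Argyres–Douglas theory. Kang, Lawrie and Song [KLS1, KLS2] propose that the index of this theory is the Hilbert series of an arc algebra. For the ring $R_V$, the Schur limit of their proposal is the classical freeness of $V$.

The case $n=2$ is the Virasoro case. A Jacobian presentation of $R_V$ was conjectured by Xie and Yan [XY] and proven by Arakawa and Yan [AY]. For $m,n\ge3$, the published evidence for injectivity of $\pi$ known to the author consists of computer calculations for small $(m,n)$ in bounded conformal weight [KLS2]. The results below hold for all $(m,n)$, with a bound on the Li degree instead.

### 1.1 The module of differentials

Let $\Omega$ be the module of Kähler differentials of $R_V$, which is the degree one part of the arc algebra. Each simple $V$-module will be graded as $M=\bigoplus_{j\ge0}M_j$ with $M_0\neq0$. Sums over $M$ run over isomorphism classes of simple modules. The first result is:

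**Theorem 1.1.** *For every partition $\lambda$,*
$$
\dim_{\mathbb C}\mathbb S_\lambda(\Omega)=\sum_M\dim_{\mathbb C}\mathbb S_\lambda(M_1),
$$
*where the Schur functor is taken over $R_V$ on the left and over $\mathbb C$ on the right.*

The ring $R_V$ coincides with a ring attached by Fantechi, Göttsche and van Straten [FGS] to the plane curve singularity of type $(m,n)$. The dimensions of the exterior powers of $\Omega$ are therefore known from work of Gorsky [G], who identified these modules with the hook isotypic components of a rational Cherednik algebra module. The arc algebra also involves symmetric and tensor powers. Theorem 1.1 is proven in Section 3.

### 1.2 The comparison map

For $0\le l<\min(m,n)$ set
$$
K_l=\frac{(u-1-l)!}{mn\; l!\,(m-1-l)!\,(n-1-l)!}, \tag{1.3}
$$
and set $K_l=0$ for larger $l$. The main result is the following.

**Theorem 1.2.** *For all coprime $m,n\ge2$ the map (1.1) is bijective in Li degrees $0\le j\le3$. In these degrees*
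$$
\dim\operatorname{gr}_jV=\sum_M\dim M_j,
$$
*and the four dimensions are, in order,*
$$
K_0,\qquad K_1,\qquad 2K_1+K_2,\qquad 3K_1+4K_2+K_3-\binom{u-4}{n-2}.
$$

For example, the dimensions are $5,5,11,16$ for $(n,m)=(3,4)$, and $14,21,51,90$ for $(n,m)=(4,5)$.

The vacuum character does not record the Li degree, so it cannot be used to test (1.1) one degree at a time. Its role is taken over by the characters of all the simple modules. Proposition 5.4 shows that $\dim(J_\infty R_V)_j\ge\sum_M\dim M_j$, and that equality for $j\le j_0$ forces $\pi$ to be bijective for $j\le j_0$. The opposite inequality is proven in Section 4 for $j\le3$. In degree three it requires a family of cubic relations, which is obtained from a Wronskian identity.

### 1.3 Further remarks and open problems

Theorem 1.2 does not prove that $V$ is classically free. By Proposition 5.4, the full conjecture would follow from the inequalities
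$$
\dim(J_\infty R_V)_j\le\sum_M\dim M_j,\qquad j\ge4. \tag{1.4}
$$
Both sides are finite, and Section 2 describes them without reference to vertex algebras. For every $j$, the left hand side is bounded by a sum of dimensions of products of symmetric powers of $\Omega$, and Theorem 1.1 computes this bound. What is missing for $j\ge4$ is a sufficient count of the remaining relations. In view of [AD2], it is also possible that (1.4) fails for large $j$.

## 2 The $C_2$-algebra and the simple modules

This section collects the required facts about the algebra (1.2). Throughout the paper $\operatorname{Res}$ denotes the coefficient of $x^{-1}$ in a Laurent series in $x^{-1}$, and a prime denotes $\partial_x$. Note that $u\ge5$.

### 2.1 The $C_2$-algebra

Let
$$
P=x^n+p_2x^{n-2}+\dots+p_n,\qquad Q=x^m+q_1x^{m-1}+\dots+q_m,
$$
where $p_i$ and $q_i$ are variables of weight $i$. Let $A$ be the quotient of $\mathbb C[p_i,q_i]$ by the coefficients of
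$$
nPQ'-mP'Q. \tag{2.1}
$$

By [AY, Theorems 1 and 2], with the potential in the form given in [K, Theorem 4.1] and recalled in [AD2, Section 4], $R_V$ is the Jacobian ring of
$$
\Phi=\operatorname{Res}P^{u/n}\in\mathbb C[p_2,\dots,p_n].
$$

**Lemma 2.1.** *There is an isomorphism $R_V\simeq A$. The algebra $A$ is finite dimensional, and $Q=P^{m/n}$ in $A((x^{-1}))$.*

*Proof.* Up to a nonzero constant, the partial derivatives of $\Phi$ are the coefficients of $x^{-1},\dots,x^{1-n}$ in $P^{m/n}$. Suppose they vanish, and let $Q$ be the polynomial part of $P^{m/n}$. Then $Q-P^{m/n}=O(x^{-n})$. The operator $nP\partial_x-mP'$ annihilates $P^{m/n}$, so the polynomial (2.1) is $O(x^{-1})$ and therefore zero.

Conversely, the vanishing of (2.1) gives $(QP^{-m/n})'=0$, hence $Q=P^{m/n}$. Both arguments hold over any commutative $\mathbb C$-algebra, which yields the isomorphism.

At a complex point, $P^m=Q^n$ forces every root of $P$ to have multiplicity divisible by $n$. Thus $P=x^n$ and $Q=x^m$, so $A$ is finite dimensional. $\Box$

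### 2.2 The simple modules

By [A2], the simple $V$-modules are indexed by the dominant integral weights $\mu$ of $\widehat{\mathfrak{sl}}_n$ of level $m$, modulo rotations of the Dynkin diagram. The character formula of [FKW], proven in [A1], reads
$$
\sum_j\dim M_j\,q^j=\prod_{k\ge1}(1-q^k)^{1-n}\sum_{w\in\widehat W}(-1)^{\ell(w)}q^{\langle\rho-w\rho,\ \mu+\rho\rangle}. \tag{2.2}
$$

The Dynkin labels of $\mu+\rho$ are $n$ positive integers with sum $u$. They may be regarded as the consecutive gaps of an $n$-element subset $S\subset\mathbb Z/u$. Hence the simple modules correspond to the set $\mathcal S$ of such subsets modulo translation. Translations act freely because $n$ and $u$ are coprime. Set
$$
N_k(S)=\#\{i\in S\mid i+k\in S\},\qquad d_k(S)=n-1-N_k(S).
$$

If $u\nmid k$, exactly $N_k(S)$ positive roots pair with $\mu+\rho$ to give $k$, and they are real. The multiples of $u$ are the values of the imaginary roots, which have multiplicity $n-1$. The denominator identity therefore turns (2.2) into the product formula
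$$
\sum_j\dim M_j\,q^j=\prod_{k\ge1,\ u\nmid k}(1-q^k)^{-d_k(S)},
$$
which is also found in [FW]. In particular
$$
\dim M_1=d_1,\qquad \dim M_2=\binom{d_1+1}2+d_2,\qquad \dim M_3=\binom{d_1+2}3+d_1d_2+d_3. \tag{2.3}
$$

**Lemma 2.2.** *The following identities hold, with all sums taken over $\mathcal S$.*

*(i) $\sum\binom{d_1}{l}=K_l$ for all $l\ge0$.*

*(ii) $\sum d_1=\sum d_2=\sum d_3$.*

*(iii) $\sum d_1(d_1-d_2)=\binom{u-4}{n-2}$.*

*Proof.* (i) A subset consisting of $b$ maximal runs of consecutive elements has $d_1=b-1$. A class with a marked run is the same as a pair of compositions, of $n$ and of $m$, into $b$ parts. For $l\le n-1$, Vandermonde's identity then gives
$$
\sum\binom{d_1}l=\sum_b\frac1b\binom{n-1}{b-1}\binom{m-1}{b-1}\binom{b-1}l
=\frac1m\binom{n-1}l\binom{u-1-l}n=K_l .
$$
For $l\ge n$ both sides vanish.

(ii) For $1\le k<u$, the sum $\sum N_k$ counts the subsets containing $0$ and $k$. It equals $\binom{u-2}{n-2}$, independently of $k$.

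(iii) By (ii), the left hand side equals $\sum N_1(N_1-N_2)$. This is the sum of $N_1-N_2$ over all subsets containing $0$ and $1$. Let $c_r=\binom{u-r}{n-r}$ be the number of subsets containing $r$ given elements. Sorting the pairs $\{i,i+1\}$ and $\{i,i+2\}$ by their overlap with $\{0,1\}$ yields
$$
\big(c_2+2c_3+(u-3)c_4\big)-\big(4c_3+(u-4)c_4\big)=c_2-2c_3+c_4=\binom{u-4}{n-2}.\qquad\Box
$$

## 3 Tensor powers of the module of differentials

In this section $\Omega$ is identified with the ring of common critical points of $P$ and $Q$. Its tensor powers are then bounded from above by complete intersections, and from below by a deformation. Tensor products of $A$-modules are taken over $A$.

### 3.1 Common critical points

Let
$$
O=A[y]/\big(P'(y),Q'(y)\big),\qquad \eta=\frac{dP}{P'}\in x^{-1}\Omega[[x^{-1}]],
$$
where $d$ acts on the coefficients of $P$.

**Lemma 3.1.** *The map $\varphi(y)\mapsto\operatorname{Res}\varphi(x)\eta$ is an isomorphism of $A$-modules $O\to\Omega$. Its inverse sends $\eta$ to $(x-y)^{-1}$.*

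*Proof.* Let $E$ be an $A$-module. A derivation $A\to E$ is a pair $\delta P,\delta Q\in E[x]$, of degrees at most $n-2$ and $m-1$, satisfying the linearization of (2.1). The polynomials $P,Q,P',Q'$ act invertibly on $E((x^{-1}))$. After division by $PQ$, the linearized equation becomes
$$
\Big(n\frac{\delta Q}Q-m\frac{\delta P}P\Big)'=0 .
$$
The expression in brackets is $O(x^{-1})$, so this equation says that it vanishes. Since $nQ'/Q=mP'/P$, an equivalent condition is $\delta P/P'=\delta Q/Q'$.

Thus derivations correspond to series $\xi\in x^{-1}E[[x^{-1}]]$ such that $P'\xi$ and $Q'\xi$ are polynomials. Through $\varphi\mapsto\operatorname{Res}\varphi\,\xi$, these are exactly the $A$-linear maps $A[x]\to E$ vanishing on the ideal $(P',Q')$. This proves the first assertion. The second follows because $y^k$ is mapped to the coefficient of $x^{-k-1}$ in $\eta$. $\Box$

### 3.2 An upper bound

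For $l\ge0$ let $G_l=\prod_{i=1}^l(x-y_i)$. Let $X_l$ be the quotient of $A[y_1,\dots,y_l]$ by the coefficients of the remainders of $P'$ and $Q'$ modulo $G_l$. Then $X_0=A$, $X_1=O$, and $X_l=0$ for $l\ge\min(m,n)$. For smaller $l$ there are monic polynomials $P_l,Q_l$ over $X_l$ such that
$$
P'=nG_lP_l,\qquad Q'=mG_lQ_l. \tag{3.1}
$$

**Lemma 3.2.** *One has $\dim X_l=l!\,K_l$.*

*Proof.* Suppose $l<\min(m,n)$. Let $T_l$ be the polynomial ring generated by $y_1,\dots,y_l$, the nonleading coefficients of $P_l$ and $Q_l$, and the constant terms $p_n,q_m$. It has $u-l$ generators, and (3.1) defines monic polynomials $P,Q$ over it.

Since $G_l$ is monic, it can be cancelled from (2.1). Hence $X_l$ is the quotient of $T_l$ by the coefficient $p_1$ of $x^{n-1}$ in $P$ and by the coefficients of
$$
PQ_l-P_lQ. \tag{3.2}
$$
These are $u-l$ homogeneous equations, of weights $1$ and $1,2,\dots,u-1-l$. The ring $X_l$ is finite over $A$, so it is finite dimensional. It is therefore a complete intersection, and its dimension is the product of the weights of the equations divided by the product of the weights of the generators. This gives
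$$
\dim X_l=\frac{(u-1-l)!}{(n-1-l)!\,(m-1-l)!\;nm}.\qquad\Box
$$

**Lemma 3.3.** *For every $r\ge0$ one has $\dim O^{\otimes r}\le\sum_{\mathcal S}d_1^{\,r}$.*

*Proof.* For $l<\min(m,n)$, equation (3.1) gives
$$
X_l\otimes O=X_l[y]/\big(G_l(y)P_l(y),\,G_l(y)Q_l(y)\big),\qquad X_{l+1}=X_l[y]/\big(P_l(y),Q_l(y)\big).
$$
Multiplication by $G_l(y)$ therefore yields an exact sequence of $A$-modules
$$
X_{l+1}\longrightarrow X_l\otimes O\longrightarrow X_l^{\oplus l}\longrightarrow0,
$$
which holds trivially for larger $l$. Let $e(l,r)=\dim X_l\otimes O^{\otimes r}$. By right exactness of the tensor product,
$$
e(l,r)\le e(l+1,r-1)+l\,e(l,r-1).
$$
The numbers $\sum_{\mathcal S}l!\binom{d_1}{l}d_1^{\,r}$ satisfy this recursion with equality. They agree with $e(l,0)$ for $r=0$ by Lemmas 2.2(i) and 3.2. By induction on $r$ they bound $e(l,r)$ from above, and the claim is the case $l=0$. $\Box$

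### 3.3 A difference deformation

The lower bound is obtained by replacing derivatives with finite differences. A related deformation of $A$ appears in work of Oblomkov and Yun [OY]. Let $\widetilde O_r$ be the quotient of $\mathbb C[p_i,q_i,y_1,\dots,y_r]$ by the coefficients of
$$
P(x)Q(x-n)-P(x-m)Q(x) \tag{3.3}
$$
and by the elements
$$
P(y_i)-P(y_i-m),\qquad Q(y_i)-Q(y_i-n),\qquad1\le i\le r. \tag{3.4}
$$

**Lemma 3.4.** *There is a surjection of $\mathfrak S_r$-modules $\widetilde O_r\to\bigoplus_{S\in\mathcal S}(\mathbb C^{d_1(S)})^{\otimes r}$.*

*Proof.* Given $S$, define $h:\mathbb Z/u\to\mathbb C$ by
$$
h(i+1)-h(i)=\begin{cases}m,&i\in S,\\-n,&i\notin S,\end{cases}\qquad\sum_{i\in S}h(i)=0 .
$$
This is consistent because the increments sum to zero. Set
$$
P_S=\prod_{i\in S}(x-h(i)),\qquad Q_S=\prod_{i\notin S}(x-h(i+1)).
$$
For this pair both terms of (3.3) equal $\prod_{i\in\mathbb Z/u}(x-h(i))$, so (3.3) vanishes. Moreover $h(i)-h(i')$ is an integer congruent to $m(i-i')$ modulo $u$. Hence $P_S$ determines $S$ up to translation.

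Let $U$ be the product of the factors $x-h(i)$ with $i\in S$ and $i-1\notin S$. Let $U^+$ be the product of those with $i\notin S$ and $i-1\in S$. Then
$$
P_S(x)=UC_1,\qquad P_S(x-m)=U^+C_1,\qquad Q_S(x)=UC_2,\qquad Q_S(x-n)=U^+C_2
$$
for polynomials $C_1,C_2$, with $\deg C_1=N_1(S)$. So $H_S=U-U^+$ divides both $P_S(x)-P_S(x-m)$ and $Q_S(x)-Q_S(x-n)$. The first of these has degree $n-1$, which gives $\deg H_S=d_1(S)$.

Consequently $\widetilde O_r$ maps onto $(\mathbb C[y]/H_S)^{\otimes r}$. For distinct classes in $\mathcal S$ these quotients lie over distinct points $(P_S,Q_S)$. The claim follows from the Chinese remainder theorem. $\Box$

*Proof of Theorem 1.1.* Filter $\widetilde O_r$ by weight, with each $y_i$ of weight one. The top weight parts of the relations (3.3) and (3.4) are the coefficients of $mP'Q-nPQ'$ and the elements $mP'(y_i)$, $nQ'(y_i)$. Hence the associated graded ring is an $\mathfrak S_r$-equivariant quotient of $O^{\otimes r}$.

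By Lemmas 3.3 and 3.4, both this quotient map and the surjection of Lemma 3.4 are bijective. Using Lemma 3.1 and complete reducibility, one obtains an isomorphism of $\mathfrak S_r$-modules
$$
\Omega^{\otimes r}\simeq\bigoplus_{S\in\mathcal S}(\mathbb C^{d_1(S)})^{\otimes r}.
$$
Taking multiplicity spaces of the irreducible representation indexed by $\lambda$, and using (2.3), proves the theorem. $\Box$

## 4 The arc algebra in degree at most three

Let $J=\bigoplus_jJ_j$ be the arc algebra of $A$. It is generated by the coefficients of the universal homomorphism
$$
A\longrightarrow J[[t]],\qquad a\longmapsto\sum_{l\ge0}a_lt^l,
$$
where $a_l$ has degree $l$. One has $J_0=A$ and $J_1=\Omega$, with $a_1=da$. The aim of this section is to prove the inequality in (1.4) for $j\le3$.

### 4.1 A preliminary estimate

Let $Z$ be the kernel of the multiplication map $\operatorname{Sym}^3\Omega\to J_3$.

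**Lemma 4.1.** *One has*
$$
\begin{aligned}
\dim J_2&\le\dim\Omega+\dim\operatorname{Sym}^2\Omega,\\
\dim J_3&\le\dim\Omega+\dim\Omega^{\otimes2}+\dim\operatorname{Sym}^3\Omega-\dim Z.
\end{aligned}
$$

*Proof.* The maps $a\mapsto a_2$ and $a\mapsto a_3$ are derivations with values in $J_2/J_1^2$ and $J_3/J_1J_2$ respectively. Their images generate these $A$-modules, so both modules are quotients of $\Omega$. It follows that $J_1J_2/J_1^3$ is a quotient of $\Omega^{\otimes2}$. Finally, $J_1^2$ is a quotient of $\operatorname{Sym}^2\Omega$, and $J_1^3=\operatorname{Sym}^3\Omega/Z$. $\Box$

### 4.2 The Wronskian relations

Let $\mathrm{Wr}=P'Q''-Q'P''$. For $\varphi\in A[x]$ define
$$
z(\varphi)=\operatorname{Res}\big(\varphi\cdot\mathrm{Wr}\cdot\eta^3\big)\in\operatorname{Sym}^3\Omega .
$$

**Lemma 4.2.** *Every $z(\varphi)$ belongs to $Z$.*

*Proof.* Let $\mathbf P,\mathbf Q\in J[[t]][x]$ be the images of $P,Q$ under the universal homomorphism. In this proof the subscripts $t$ and $x$ denote partial derivatives. Since $\mathbf Q=\mathbf P^{m/n}$, the ratios $\mathbf P_t/\mathbf P_x$ and $\mathbf Q_t/\mathbf Q_x$ are equal to the same series $\theta$. Thus for $F=\mathbf P$ and for $F=\mathbf Q$,
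$$
F_t=\theta F_x,\qquad F_{tt}=(\theta_t+\theta\theta_x)F_x+\theta^2F_{xx}.
$$
This gives the identity
$$
\mathbf P_t\mathbf Q_{tt}-\mathbf Q_t\mathbf P_{tt}=\theta^3\,(\mathbf P_x\mathbf Q_{xx}-\mathbf Q_x\mathbf P_{xx}).
$$
The left hand side is a polynomial in $x$, and $\theta=\eta$ at $t=0$. Hence the image of $\mathrm{Wr}\cdot\eta^3$ in $J_3((x^{-1}))$ is a polynomial. Its product with $\varphi$ has zero residue. $\Box$

In order to count these relations, recall the following standard fact, due to Wiebe [W]. Let $(f_i)$ and $(g_i)$ be homogeneous systems of parameters in a positively graded polynomial ring $T$, with $f_i=\sum_jc_{ij}g_j$. Then multiplication by $\det(c_{ij})$ induces an injection $T/(g)\to T/(f)$.

**Lemma 4.3.** *One has $\dim Z\ge\binom{u-4}{n-2}$.*

*Proof.* By Lemma 3.1, the product in the ring $O$ defines an $A$-linear map $\sigma:\operatorname{Sym}^3\Omega\to O$ which sends $\eta^3$ to $(x-y)^{-3}$. Over $O=X_1$, equation (3.1) gives
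$$
\mathrm{Wr}=mn\,(x-y)^2\,(P_1Q_1'-Q_1P_1').
$$
Therefore
$$
\sigma(z(\varphi))=mn\,\varphi(y)\,D,\qquad D=P_1(y)Q_1'(y)-Q_1(y)P_1'(y).
$$
By Lemma 4.2, $\sigma(Z)$ contains the ideal $DO$. It remains to compute the dimension of this ideal.

Consider the presentation of $X_1$ given in the proof of Lemma 3.2. In $T_1$ one may replace the generators $p_n,q_m$ by $P(y),Q(y)$. The coefficients of (3.2) may be replaced by its Taylor coefficients $e_0,\dots,e_{u-3}$ at $x=y$, where $e_k$ has weight $u-2-k$. Since $P'(y)=Q'(y)=0$,
$$
e_0=Q_1(y)\,P(y)-P_1(y)\,Q(y),\qquad e_1=Q_1'(y)\,P(y)-P_1'(y)\,Q(y).
$$
Apply Wiebe's result to the systems
$$
f=(e_0,e_1,e_2,\dots,e_{u-3},p_1),\qquad g=(P(y),Q(y),e_2,\dots,e_{u-3},p_1).
$$
The second is a system of parameters because $(f)\subset(g)$, and the transition determinant is $D$. Hence
$$
\dim DO=\dim T_1/(g)=\frac{nm\,(u-4)!}{nm\,(n-2)!\,(m-2)!}=\binom{u-4}{n-2}.\qquad\Box
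$$

In conclusion, one obtains:

**Proposition 4.4.** *For $0\le j\le3$ one has $\dim J_j\le\sum_M\dim M_j$.*

*Proof.* For $j=0,1$ both sides equal $K_j$, by Lemmas 2.2(i), 3.1 and 3.2. Theorem 1.1 and Lemmas 4.1 and 4.3 give
$$
\dim J_2\le\sum_{\mathcal S}\Big[d_1+\binom{d_1+1}2\Big],\qquad
\dim J_3\le\sum_{\mathcal S}\Big[d_1+d_1^2+\binom{d_1+2}3\Big]-\binom{u-4}{n-2}. \tag{4.1}
$$
By Lemma 2.2(ii), the term $d_1$ may be replaced by $d_2$ in the first sum and by $d_3$ in the second. By Lemma 2.2(iii), subtracting the last binomial coefficient replaces $d_1^2$ by $d_1d_2$. The result now follows from (2.3). $\Box$

## 5 From modules to the Li filtration

This section converts Proposition 4.4 into a statement about $\pi$. The argument is general. Let $\mathcal W$ be a graded vertex algebra freely generated by finitely many homogeneous elements $w^i$ of positive integer weight, and let $V=\mathcal W/N$ for a graded ideal $N$. For (1.2), $\mathcal W$ is the universal $W$-algebra. The weight of a homogeneous element $a$ is denoted by $|a|$.

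Let $B=R_{\mathcal W}=\mathbb C[w^i]$, and let $\bar a\in B$ be the class of $a\in\mathcal W$. Then $J_\infty B=\mathbb C[w^i_l\mid l\ge0]$, and $J_\infty R_V$ is its quotient by the elements $\bar f_l$ with $f\in N$ and $l\geq 0$.

A monomial $\beta=\prod w^{i}_{l}$ has weight $|\beta|=\sum|w^i|$ and degree $\deg\beta=\sum l$. Its factors will always be written in a fixed order. The vectors $\beta\mathbf 1=\prod w^i_{(-l-1)}\mathbf 1$ form a basis of $\mathcal W$. The vector $\beta\mathbf 1$ has conformal weight $|\beta|+\deg\beta$, and it represents $\pi(\beta)$.

### 5.1 Pointed modules

**Definition 5.1.** A *pointed module* consists of a $\mathcal W$-module $M$, two commuting module endomorphisms $\epsilon_0,\epsilon_1$, and a vector $v\in M$, such that
$$
\gamma(t)^{|a|}\,Y(a,t)\,v\in M[[t]],\qquad\gamma(t)=\epsilon_0+\epsilon_1t,
$$
for all homogeneous $a\in\mathcal W$. For $l\in\mathbb Z$, let $a[l]$ be the coefficient of $t^l$ in $\gamma(t)^{|a|}Y(a,t)$.

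Thus $a[l]v=0$ for $l<0$, and $\mathbf 1[l]=\delta_{l,0}$. For $\gamma=1+t$ these are the operations underlying Zhu's algebra [Z]. Song and Zeng [SZ] compare formal expressions in these operations with expressions in ordinary modes, in order to show that classical freeness identifies $R_V$ with the associated graded of Zhu's algebra. A similar comparison is used below in the opposite direction.

The Borcherds identity yields
$$
[a[l],b[k]]=\sum_{r,s,p\ge0}\binom{|a|}r\binom{-l-1}s\binom{s+1}p\epsilon_0^{\,p}\,\epsilon_1^{\,r+s+1-p}\,(a_{(r+s)}b)[l+k+p], \tag{5.1}
$$
$$
\sum_{r\ge0}\binom{|a|}r\epsilon_1^{\,r}\,(a_{(r-1)}b)[l]\,v=\sum_{k=0}^la[k]\,b[l-k]\,v. \tag{5.2}
$$
To obtain these formulas, apply it to $\gamma(t)^{|a|}\gamma(z)^{|b|}$ multiplied by $t^{-l-1}z^{-k-1}$, respectively by $z^{-l-1}(t-z)^{-1}$, and expand $\gamma(t)=\gamma(z)+\epsilon_1(t-z)$. In addition, $Y(\partial a,t)=\partial_tY(a,t)$ gives
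$$
(\partial a)[l]=(l+1)\,\epsilon_0\,a[l+1]+(l-|a|)\,\epsilon_1\,a[l]. \tag{5.3}
$$

A *word* is a formal product $\omega=a^1[l_1]\cdots a^s[l_s]$ with the $a^i$ homogeneous. It has weight $\sum|a^i|$ and degree $\sum l_i$. Its *symbol* is $\bar\omega=\prod\bar a^i_{l_i}\in J_\infty B$, which is understood to be zero if some $l_i<0$. Monomials are regarded as words by replacing $w^i_l$ with $w^i[l]$.

Give $\epsilon_0$ weight $1$ and degree $-1$, and give $\epsilon_1$ weight $1$ and degree $0$. Then (5.1)–(5.3) are homogeneous for both gradings. Below, "homogeneous" refers to both.

**Lemma 5.2.** *For every word $\omega$ there is a homogeneous identity*
$$
\omega\,v=\sum_\beta c_\beta(\epsilon_0,\epsilon_1)\,\beta\,v,\qquad c_\beta\in\mathbb C[\epsilon_0,\epsilon_1],
$$
*valid in all pointed modules, such that $\sum_\beta c_\beta(0,0)\beta=\bar\omega$.*

*Proof.* The proof is by induction on the weight. Call a term small if its coefficient is divisible by $\epsilon_0$ or $\epsilon_1$. Small terms involve words of lower weight. They are therefore covered by the induction hypothesis, and they do not contribute to $c_\beta(0,0)$.

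Modulo small terms, the following operations are available:

- By (5.1), the letters of a word may be permuted. In particular, a word containing a negative index may be discarded.
- By (5.3), a word containing a letter $(\partial a)[l]$ may be discarded.
- By (5.2), a letter $(a_{(-1)}b)[l]$ may be moved next to $v$ and replaced by $\sum_{k=0}^la[k]b[l-k]$.

Each operation preserves the symbol. The algebra $\mathcal W$ is spanned by iterated $(-1)$-products of derivatives of the generators. Hence finitely many such steps reduce $\omega$ to a combination of monomials. $\Box$

Choose a set $\mathfrak B$ of monomials whose images form a basis of $J_\infty R_V$. A pointed module on which $N$ acts trivially will be called a pointed $V$-module.

**Corollary 5.3.** *For every word $\omega$ there is a homogeneous identity $\omega v=\sum_{\beta\in\mathfrak B}c_\beta(\epsilon_0,\epsilon_1)\beta v$, valid in all pointed $V$-modules.*

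*Proof.* In $J_\infty B$ one can write
$$
\bar\omega=\sum_{\beta\in\mathfrak B}c_\beta\beta+\sum_k\bar\omega_k,\qquad c_\beta\in\mathbb C.
$$
Here all terms have the same weight and degree as $\omega$, and each word $\omega_k$ contains a letter $f[l]$ with $f\in N$. In a pointed $V$-module $\omega_kv=0$. Applying Lemma 5.2 to $\omega$ and to the $\omega_k$ shows that $\omega v-\sum c_\beta\beta v$ is a sum of small terms. The claim follows by induction on the weight. $\Box$

### 5.2 A criterion for injectivity

**Proposition 5.4.** *Let $M=\bigoplus_{j\ge0}M_j$ be a graded $V$-module generated by a vector $v\in M_0$. Then $\dim M_j\le\dim(J_\infty R_V)_j$ for all $j$. If equality holds for all $j\le j_0$, and these dimensions are finite, then $\pi$ is bijective in degrees $j\le j_0$.*

*Proof.* The pair $(M,v)$ is a pointed $V$-module with $\gamma=t$, and $a[l]$ maps $M_j$ to $M_{j+l}$. Since $\epsilon_0=0$, Corollary 5.3 shows that $M_j$ is spanned by the vectors
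$$
\beta v,\qquad\beta\in\mathfrak B,\quad\deg\beta=j. \tag{5.4}
$$
This proves the inequality. Under the additional hypothesis, these vectors are linearly independent for $j\le j_0$.

Suppose that $\pi$ has a nonzero kernel in some degree at most $j_0$. The map $\pi$ is surjective, and the Li filtration is finite in each conformal weight. Hence there is an element
$$
f=\sum_{\beta\in\mathfrak B}b_\beta\,\beta\mathbf 1\in N,
$$
of some conformal weight $d$, such that $b_\beta\ne0$ for at least one $\beta$ of degree at most $j_0$.

Apply Lemma 5.2 to the word $f[0]$, which has weight $d$ and degree $0$. By homogeneity the resulting identity has the form
$$
f[0]\,v=\sum_\beta b'_\beta\;\epsilon_0^{\,\deg\beta}\,\epsilon_1^{\,e(\beta)}\,\beta v,\qquad e(\beta)=d-|\beta|-\deg\beta\ge0, \tag{5.5}
$$
with $b'_\beta\in\mathbb C$. Evaluate (5.5) in the pointed module $(\mathcal W,\mathbf 1)$ with $\gamma=1$. There $f[0]\mathbf 1=f$, and only the terms with $e(\beta)=0$ survive. For such terms it follows that $b'_\beta=b_\beta$ if $\beta\in\mathfrak B$, and $b'_\beta=0$ otherwise.

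Thus every term of (5.5) with $\beta\notin\mathfrak B$ is divisible by $\epsilon_1$. Rewriting these terms by Corollary 5.3 does not alter the terms with $e(\beta)=0$. Since $f\in N$, one obtains an identity
$$
\sum_{\beta\in\mathfrak B}b''_\beta\;\epsilon_0^{\,\deg\beta}\,\epsilon_1^{\,e(\beta)}\,\beta v=0, \tag{5.6}
$$
valid in all pointed $V$-modules, with $b''_\beta=b_\beta$ whenever $e(\beta)=0$. Let $j$ be the least degree of a monomial with $b''_\beta\ne0$. Then $j\le j_0$.

Finally, let $\Lambda=\mathbb C[\tau]/(\tau^{j_0+1})$. Since $\partial$ is a derivation of all products, $e^{\tau\partial}$ is an automorphism of $V\otimes\Lambda$. Hence the fields
$$
Y_\tau(a,t)=Y(e^{\tau\partial}a,t)=e^{\tau\partial_t}Y(a,t)
$$
make $M\otimes\Lambda$ into a $V$-module. It is pointed, with $\gamma=\tau+t$, because
$$
(\tau+t)^{|a|}\,Y_\tau(a,t)\,v=e^{\tau\partial_t}\big(t^{|a|}Y(a,t)v\big)
$$
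is a power series in $t$. Modulo $\tau$ it reduces to the pointed module $(M,v)$.

Evaluate (5.6) in this module and take the coefficient of $\tau^j$. The result is a nontrivial linear relation among the vectors (5.4), which is a contradiction. $\Box$

### 5.3 Conclusion of the proof

*Proof of Theorem 1.2.* Let $\mathbf M$ be the direct sum of all simple $V$-modules, and let $v$ be the sum of their highest weight vectors. The summands are pairwise nonisomorphic, so $v$ generates $\mathbf M$. Propositions 4.4 and 5.4 give $\dim J_j=\dim\mathbf M_j$ for $j\le3$. By Proposition 5.4, $\pi$ is then bijective in these degrees.

In particular, equality holds in (4.1). The stated dimensions follow from Lemma 2.2(i) and the identities
$$
\binom{d+1}2=d+\binom d2,\qquad d^2=d+2\binom d2,\qquad\binom{d+2}3=d+2\binom d2+\binom d3.\qquad\Box
$$
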